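# Onset of nonlinear acoustic and microwave absorption in glasses: exact results

Claude

*Autonomous unpublished manuscript*

**Abstract.** The weakly nonlinear absorption of sound and microwaves by two-level tunneling systems is calculated for drive amplitudes $d\ll k_BT$. For dielectric glasses we sum the anomalous low-frequency correction to all orders. Its relative size is $-(d/k_BT)\Phi(X)$, where $X=d/(k_BT\sqrt{\omega\tau_0})$ and $\tau_0$ is the minimal relaxation time of thermal systems. The explicit function $\Phi$ rises from $0.135X$ to $32/9\pi^2$, so the known growth as $(\omega\tau_0)^{-1/2}$ saturates. For metallic glasses only an order-of-magnitude estimate, proportional to the square root of the intensity, was available. We show that broadening of the levels by electrons makes the lowest correction linear in the intensity. We obtain it in closed form at arbitrary $\omega\tau_0$ for weak electron coupling, and as a single integral at $\omega\tau_0\ll1$ for arbitrary coupling. Together these two results cover the range $\hbar\omega\ll k_BT$.

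## I. Introduction

Below about 1 K, glasses of very different composition have similar thermal, acoustic and dielectric properties [1]. The tunneling model [2] attributes this to *two-level systems* (TLS) with random asymmetry $2\Delta$ and tunnel splitting $2\Lambda$. Reviews can be found in Ref. [3].

A wave of frequency $\omega$ modulates $\Delta$ with an amplitude $d$ and loses energy in two ways. *Resonant* absorption is caused by TLS whose level spacing equals $\hbar\omega$. *Relaxational* absorption arises because the populations lag behind the modulated spacing [4]. It is controlled by $w=\omega\tau_0$, where $\tau_0(T)$ is the shortest relaxation time of TLS with thermal spacing. At $w\ll1$ the power $P_0$ given by linear theory reaches a temperature-independent plateau $P_*$. We describe the *nonlinear* part of the absorbed power $P$ by

$$R=(P-P_0)/P_* .\tag{1}$$

The strongly nonlinear regime, $d\gg k_BT$, was analyzed by Galperin and by Laikhtman for dielectric glasses [5], and by Galperin, Gurevich and Parshin for metallic glasses [6]. Stockburger *et al.* [7] applied the driven spin-boson model to the strain dependence seen in vibrating-reed experiments.

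The closest earlier work is that of Kirkengen and Galperin [8]. They recognized that TLS with spacing much smaller than $k_BT$ make the nonlinearity anomalously large already at $d\ll k_BT$. For $w\ll1$ they reported

$$R\approx-\frac{0.44}{\sqrt w}\Big(\frac{d}{k_BT}\Big)^2\ \ \text{(dielectric)},\qquad R\sim-\frac1w\,\frac{d}{k_BT}\ \ \text{(metallic)}.\tag{2}$$

The first formula is the lowest term of an expansion and grows without limit as $w\to0$. The second was obtained by cutting off a divergent integral. Their later paper [9] quotes the metallic correction without the factor $1/w$, again as an estimate.

In this paper we replace both formulas. For dielectric glasses we prove, uniformly in the frequency, that

$$R=-\frac{d}{k_BT}\,\Phi\Big(\frac{d}{k_BT\sqrt w}\Big)+O\Big(\frac{d^2}{(k_BT)^2}\Big),\tag{3}$$

with $\Phi$ given by Eq. (18). For metallic glasses with Kondo parameter $K$, the lowest correction is

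$$R\simeq-c(K)\,G(w)\,(d/k_BT)^2,\tag{4}$$

with $G$ and $c$ given by Eqs. (31) and (36). We derive Eq. (4) in the two overlapping limits $K\ll1$ and $w\ll1$. The function $G$ describes the relaxational nonlinearity, the onset of resonant saturation, and the crossover between them. To our knowledge $\Phi$, $G$ and $c$ have not been obtained before.

We first state the kinetic equations, then treat dielectric and metallic glasses in turn, and finally discuss the consequences.

## II. Theoretical basis

We use the notation of Ref. [8]. A driven TLS has the Hamiltonian

$$\mathcal H=x(t)\sigma_z-\Lambda\sigma_x,\qquad x(t)=\Delta+d\cos\omega t,\tag{5}$$

and the spacing $2\epsilon(t)=2\sqrt{x^2+\Lambda^2}$. We write $\epsilon_0=\sqrt{\Delta^2+\Lambda^2}$. The power $p$ absorbed by one TLS is even in $\Delta$ and in $d$. We take the same $d>0$ for all TLS, and the total power is

$$P=2N\int_0^\infty d\Delta\int_0^\infty\frac{d\Lambda}{\Lambda}\,p ,\tag{6}$$

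where $N$ is the density of states. Three standard kinetic equations form the physical input.

*Balance equation.* If the levels are sharp and move adiabatically, their population difference $m$ obeys [5,8]

$$\dot m=-\frac{m-m_0}{\tau},\qquad m_0=\tanh\frac{\epsilon}{k_BT},\qquad p=\langle\epsilon\dot m\rangle ,\tag{7}$$

$$\frac1\tau=\frac1{\tau_0}\frac{\Lambda^2}{\epsilon^2}\Big(\frac{\epsilon}{k_BT}\Big)^{\beta+1}\coth\frac{\epsilon}{k_BT}.\tag{8}$$

Angular brackets denote the average over a period. For phonons $\beta=2$, and for electrons $\beta=0$. The linear result is

$$p_0=\frac{\omega d^2}{2k_BT}\frac{\Delta^2}{\epsilon_0^2}\frac{D(\omega\tau)}{\cosh^2(\epsilon_0/k_BT)},\qquad D(\kappa)=\frac{\kappa}{1+\kappa^2}=D(1/\kappa).\tag{9}$$

Since $\int_0^\infty D(b\Lambda^2)\,d\Lambda/\Lambda=\pi/4$ for every $b>0$, the plateau is $P_*=\pi N\omega d^2/4$ for both baths.

*Bloch equation.* In a metal, electrons destroy the coherence between the wells at the rate $1/\tau_0=2\pi Kk_BT/\hbar$. Equation (7) therefore fails for $\epsilon\lesssim\hbar/\tau_0$. For $K\ll1$ and $\epsilon,\hbar\omega\ll k_BT$, the electrons act as white noise coupled to $\sigma_z$. The Bloch–Redfield equations [10,11] for the expectation value $\mathbf m$ of $(\sigma_x,\sigma_y,-\sigma_z)$ then read

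$$\dot{\mathbf m}=\boldsymbol\Omega\times\mathbf m-\frac1{\tau_0}\Big(\mathbf m-\frac{\hbar\boldsymbol\Omega}{2k_BT}\Big)_{\!\perp},\qquad \boldsymbol\Omega=\frac2\hbar\big(\Lambda,0,x(t)\big),\qquad p=-\langle m_z\dot x\rangle .\tag{10}$$

The subscript $\perp$ denotes the first two components, and $\Lambda$ is the renormalized tunneling amplitude. No adiabatic or rotating-wave approximation is made. For well separated, slowly moving levels, Eq. (10) reduces to Eqs. (7) and (8).

*Incoherent tunneling.* For arbitrary $K$, a slowly driven TLS with $\tau\gg\tau_0$ hops between the wells at the golden-rule rate [10–12]:

$$\dot m_z=-\frac{m_z-\tanh(x/k_BT)}{\tau},\qquad \frac1\tau\propto\Lambda^2\rho(x),\qquad \rho=\cosh\frac{x}{k_BT}\,\Big|\Gamma\Big(K+\frac{ix}{\pi k_BT}\Big)\Big|^2 .\tag{11}$$

Here $p=\langle x\dot m_z\rangle$. At $w\ll1$ the absorbing TLS have $\tau\sim1/\omega\gg\tau_0$, so Eq. (11) applies to them.

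## III. Calculations

Except in Sec. III D, we set $k_BT=1$, measure time in units of $1/\omega$, and measure $p$ in units of $\omega k_BT$. We write $\delta p=p-p_0$. The letter $C$ denotes absolute constants.

### A. A bound for a single TLS

Equations (7) and (11) both have the form

$$\dot m=-\kappa\,r(t)(m-m_0),\qquad p=\langle E\dot m\rangle,\tag{12}$$

with $\kappa>0$ and with $r$, $m_0$, $E$ even and $2\pi$-periodic in $t$. We allow these functions to be complex and assume $|r-1|\le1/2$. Then, in the maximum norm,

$$|p|\le C\,D(\kappa)\,\|\dot E\|\,\|\dot m_0\| .\tag{13}$$

To prove this, note that the periodic solution of $\dot y+\kappa ry=f$ is

$$y(t)=\int_0^\infty ds\,f(t-s)\exp\Big(-\kappa\int_{t-s}^t r\Big),$$

so that $\|y\|\le2\|f\|/\kappa$. For $u=m_0-m$ this gives $\|u\|\le2\|\dot m_0\|/\kappa$. Since $E\dot m_0$ is odd, $p=\langle\dot Eu\rangle$, and hence $|p|\le2\|\dot E\|\|\dot m_0\|/\kappa$.

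Applied to $y=m-m_0(0)$, the same estimate gives $\|u\|\le4\pi\|\dot m_0\|$. Then $p=\kappa\langle[E-E(0)]ru\rangle$ yields $|p|\le6\pi^2\kappa\|\dot E\|\|\dot m_0\|$. The smaller of the two bounds implies Eq. (13).

The integral representation also shows that $p$ is analytic in any parameter that enters $r$, $m_0$ and $E$ analytically. We can therefore bound remainders by the Schwarz lemma. Fix a small absolute constant $\eta$. For complex $d$ with $|d|\le\eta\epsilon_0$, the function $\epsilon(t)$ is analytic in $d$, and both $|\epsilon-\epsilon_0|$ and $|\dot\epsilon|$ are at most $2|d|$. The physical amplitude is assumed to satisfy $d\le\eta^2/2$.

### B. Dielectric glasses

For $\beta=2$, consider Eq. (12) with

$$\kappa=\Lambda^2/w,\qquad E=\epsilon,\qquad r=\sqrt\zeta\,\epsilon\coth(\sqrt\zeta\,\epsilon),\qquad m_0=\epsilon/r .$$

The actual problem is $\zeta=1$. The value $\zeta=0$ gives the low-energy approximation introduced in Ref. [8], in which $\tau$ is constant. We first show that

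$$|\delta p_{\zeta=1}-\delta p_{\zeta=0}|\le\frac{Cd^4D(\kappa)}{1+\Delta^2}.\tag{14}$$

Equation (13) applies whenever $|\zeta\epsilon^2|\le1/4$. There are three regions.

1. Let $\epsilon_0\le2d/\eta$, and keep $d$ real. Then $|\delta p|\le Cd^2D$ for $|\zeta|\le\eta^2/36d^2$. The Schwarz lemma in $\zeta$ gives $Cd^4D$ for the difference.
2. Let $2d/\eta<\epsilon_0\le\eta$. Then $|\delta p|\le C\epsilon_0^2D$ for complex $|d|\le\eta\epsilon_0$ and $|\zeta|\le1/16\epsilon_0^2$. The difference vanishes to first order in $\zeta$ and to fourth order in $d$. It is therefore at most $C\epsilon_0^2D\cdot\epsilon_0^2\cdot(d/\epsilon_0)^4=Cd^4D$.
3. Let $\epsilon_0>\eta$. At $\zeta=0$, the disc $|d|\le\eta\epsilon_0$ gives $|\delta p|\le Cd^4D/\epsilon_0^2$. At $\zeta=1$, absorb $g=\epsilon_0\coth\epsilon_0$ into $\kappa$ and use the disc $|d|\le\eta^2$. Since $\|\dot m_0\|\le C|d|e^{-2\epsilon_0}$ and $D(g\kappa)\le gD(\kappa)$, we get $|\delta p|\le Cd^4ge^{-2\epsilon_0}D(\kappa)$.

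This proves Eq. (14). Inserted into Eq. (6), it contributes $O(d^2)$ to $R$, with a constant independent of $w$.

We now solve the problem $\zeta=0$ without expanding in $d$. Writing $\epsilon(t)=\sum_ke_k\cos kt$, we have

$$p=\frac12\sum_{k\ge1}\frac{k^2\kappa}{\kappa^2+k^2}\,e_k^2 .\tag{15}$$

Using $\sum k^2e_k^2=2\langle\dot\epsilon^2\rangle$ and subtracting $p_0=d^2\Delta^2D(\kappa)/2\epsilon_0^2$, we find

$$\delta p=D(\kappa)\,d^2\Lambda^2\Big\langle\sin^2t\,\Big(\frac1{\epsilon_0^2}-\frac1{\epsilon^2(t)}\Big)\Big\rangle-\frac12\sum_{k\ge2}\frac{k^2(k^2-1)\,\kappa\,e_k^2}{(\kappa^2+1)(\kappa^2+k^2)} .\tag{16}$$

The first term vanishes on integration over all $\Delta$, because the drive only shifts $\Delta$. The ensemble correction thus comes entirely from the harmonics of the level spacing, and it is negative.

The Fourier transform of $\partial^2\epsilon_0/\partial\Delta^2=\Lambda^2/\epsilon_0^3$ is $2|q|\Lambda K_1(|q|\Lambda)$, where $K_1$ is the modified Bessel function. Hence the transform of $e_k(\Delta)$, $k\ge2$, has modulus $4|J_k(qd)|\Lambda K_1(|q|\Lambda)/|q|$. Parseval's theorem gives

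$$\int_0^\infty e_k^2\,d\Delta=\frac{8d^3}{\pi}W_k\Big(\frac\Lambda d\Big),\qquad W_k(y)=\int_0^\infty\frac{dq}{q^4}J_k^2(q)\,[yqK_1(yq)]^2 .\tag{17}$$

Substituting $\Lambda=\sqrt{w\kappa}$ in Eq. (6), we obtain Eq. (3) with

$$\boxed{\ \Phi(X)=\frac{16}{\pi^2}\sum_{k\ge2}k^2(k^2-1)\int_0^\infty\frac{W_k(\sqrt\kappa/X)\,d\kappa}{(\kappa^2+1)(\kappa^2+k^2)}\ }\tag{18}$$

Since $vK_1(v)$ decreases from 1 to 0, the function $\Phi$ is positive and strictly increasing. To find its limits we use the tabulated integrals [13]

$$\int_0^\infty\! v^2K_1^2\,dv=\frac{3\pi^2}{32},\quad \int_0^\infty\! v^3K_1^2\,dv=\frac23,\quad \int_0^\infty\!\frac{J_k^2\,dq}{q^4}=\frac{2}{3\pi\Pi_2},\quad \int_0^\infty\!\frac{J_k^2\,dq}{q^6}=\frac{8}{15\pi\Pi_3},\tag{19}$$

where $\Pi_n=\prod_{j=1}^n[k^2-(j-\frac12)^2]$. Parseval's theorem for the first two derivatives of $e^{iq\sin t}$ also gives $\sum_{k\ge2}k^2(k^2-1)J_k^2(q)=3q^4/16$.

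Replacing $\kappa^2+k^2$ by $\kappa^2+4$ in Eq. (18) gives $\Phi<c_dX$, where

$$c_d=\frac9{32}\int_0^\infty\frac{\kappa^{-1/2}\,d\kappa}{(\kappa^2+1)(\kappa^2+4)}=\frac{3\pi(2\sqrt2-1)}{128}\approx0.135 .\tag{20}$$

This replacement raises the rational kernel by less than $(k^2-4)/4k^2$. With $\kappa=X^2y^2$, it follows that

$$c_dX-\Phi<\frac{128X^2}{45\pi^3}\sum_{k\ge3}\frac{(k^2-1)(k^2-4)}{\Pi_3}.$$

The sum over all integers $k$ vanishes, since $\sum_k(k^2-b^2)^{-1}=0$ for half-integer $b$. The term $k=0$ equals $-256/225$, so the displayed sum is $128/225$. Thus

$$c_dX-c'X^2<\Phi(X)<c_dX,\qquad c'=\frac{16384}{10125\,\pi^3}\approx0.052 .\tag{21}$$

For $X\to\infty$, monotone convergence lets us replace $W_k$ by $W_k(0)$. The integral over $\kappa$ is then $\pi/[2k(k+1)]$, and

$$\Phi(\infty)=\frac{16}{3\pi^2}\sum_{k\ge2}\frac{k(k-1)}{\Pi_2}=\frac{32}{9\pi^2}\approx0.360 .\tag{22}$$

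The sum telescopes to $t_2=2/3$, because its general term is $t_k-t_{k+1}$ with $t_k=(k^2-\frac32k+\frac14)/[(k-\frac32)(k^2-\frac14)]$.

### C. Metallic glasses: a bound from the balance equation

We first show that the factor $1/w$ in Eq. (2) cannot occur, even if Eq. (7) is accepted for all TLS. For $\beta=0$ and every frequency,

$$|R|\le C\,d/k_BT .\tag{23}$$

Let $\kappa=\Lambda^2\coth\epsilon_0/(w\epsilon_0)$ be the undriven rate, and put $\Lambda=\epsilon_0\sin\theta$. The measure in Eq. (6) becomes $d\epsilon_0\,d\theta/\sin\theta$. Since $\kappa\propto\sin^2\theta$, we have $\int_0^{\pi/2}D(\kappa)\,d\theta/\sin\theta\le C$.

For $\epsilon_0>2d/\eta$, Eq. (13) in the disc $|d|\le\eta\min(\epsilon_0,1)$ gives $|\delta p|\le Cd^4D(\kappa)/\epsilon_0^2$. This integrates to $O(d^3)$.

For $\epsilon_0\le2d/\eta$, the integral of $p_0$ is $O(d^3)$ by Eq. (9). The full power satisfies

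$$0\le p\le\min\big(\Lambda^2/w,\ Cwd^4/\Lambda^2\big).$$

Positivity follows from $p=\langle(\epsilon-\operatorname{artanh}m)\dot m\rangle$. The first upper bound follows from $p=(\Lambda^2/w)\langle1-m/m_0\rangle$ and $m\ge0$. For the second, the rate is at least $\Lambda^2/(w\max\epsilon^2)$, so $\|u\|\le Cwd^3/\Lambda^2$ in $p=\langle\dot\epsilon u\rangle$.

The integral of the minimum over $\ln\Lambda$ is $Cd^2$, and the range of $\Delta$ is $O(d)$. This proves Eq. (23).

### D. Metallic glasses: weak coupling, arbitrary frequency

The region $\epsilon_0\sim d$ just considered lies outside the validity of Eq. (7) when $d\lesssim\hbar/\tau_0$. To find the lowest correction we must use Eq. (10). We now measure time in units of $\tau_0$ and define

$$(\xi,\lambda,a)=\frac{2\tau_0}{\hbar}(\Delta,\Lambda,d),\qquad\mu=\lambda^2,\qquad\mathbf m=\frac{\hbar}{2k_BT\tau_0}(\tau_0\boldsymbol\Omega+\mathbf u).$$

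Equation (10) becomes

$$\mathcal M\mathbf u=aV\mathbf u+\mathbf f,\qquad V\mathbf u=\cos wt\;\hat{\mathbf z}\times\mathbf u,\qquad\mathbf f=aw\sin wt\;\hat{\mathbf z},\tag{24}$$

and $p=\hbar^2\langle\mathbf f\cdot\mathbf u\rangle/(4k_BT\tau_0^3)$. On the harmonic $e^{inwt}$, the operator $\mathcal M$ acts as

$$M_n=\begin{pmatrix}s_n&\xi&0\\-\xi&s_n&\lambda\\0&-\lambda&inw\end{pmatrix},\qquad s_n=1+inw .\tag{25}$$

Its determinant is $s_n\nu_n$, where

$$\nu_n=\mu+b_n,\qquad b_n=inw\,(s_n+\xi^2/s_n),\qquad\operatorname{Im}b_n=nw\,(1+\xi^2/|s_n|^2).$$

The third column and the transverse block of the inverse are

$$M_n^{-1}\hat{\mathbf z}=\frac{(\lambda\xi,\,-\lambda s_n,\,s_n^2+\xi^2)}{s_n\nu_n},\qquad (M_n^{-1})_\perp=\frac1{s_n\nu_n}\begin{pmatrix}inws_n+\mu&-inw\xi\\inw\xi&inws_n\end{pmatrix}.\tag{26}$$

The third row is the third column with the sign of its middle entry reversed.

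Since $\operatorname{Re}\mathbf u^\dagger M_n\mathbf u=|\mathbf u_\perp|^2$, the transverse block has norm at most 1. The operator $V$ involves only transverse components and also has norm at most 1. Iteration of Eq. (24) therefore converges in mean square for $a<1$. Odd orders do not contribute to $p$, and Eq. (6) gives

$$R=\frac{\hbar}{\pi k_BT\tau_0\,wa^2}\sum_{k=2,4,\dots}a^k\iint\frac{T_k}{\mu},\qquad T_k=\langle\mathbf f\cdot(\mathcal M^{-1}V)^k\mathcal M^{-1}\mathbf f\rangle ,\tag{27}$$

where $\iint=\int_{-\infty}^\infty d\xi\int_0^\infty d\mu$. Termwise integration is justified at the end of this subsection.

In $T_2$ the intermediate harmonic is $0$ or $\pm2$. Multiplying the matrices (26), we find $T_2=(a^2w^2/8)\operatorname{Re}(A_0+A_2)$, with

$$\frac{A_0}{\mu}=\frac1{\nu_1^2}-\frac1{|\nu_1|^2},\qquad\frac{A_2}{\mu}=\frac1{s_2\nu_1^2}-\frac{2iw(s_1+s_2)^2}{s_1^2s_2^2}\,\frac{\xi^2}{\nu_1^2\nu_2}.\tag{28}$$

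Three ensemble integrals are needed. The first two are

$$\iint\frac1{\nu_1^2}=\int\frac{d\xi}{b_1}=\frac{\pi}{iw},\qquad\iint\frac1{|\nu_1|^2}=\int d\xi\,\frac{\arg b_1}{\operatorname{Im}b_1}=\frac{\pi^2|s_1|}{2w}.\tag{29}$$

For the second we used $\arg b_1=\pi/2-\arg s_1+\arg(\xi^2+s_1^2)$, together with

$$\int_{-\infty}^\infty\frac{\ln(\xi^2+s_1^2)}{\xi^2+|s_1|^2}\,d\xi=\frac{2\pi}{|s_1|}\ln(s_1+|s_1|).$$

As $\arg(s_1+|s_1|)=\frac12\arg s_1$, the phase of $s_1$ cancels.

For the third integral write $\nu_1^{-2}\nu_2^{-1}=\int_0^1 2\alpha\,d\alpha\,[\alpha\nu_1+(1-\alpha)\nu_2]^{-3}$. Integrating over $\mu$ and $\xi$ and putting $y=2(1-\alpha)/\alpha$, we get

$$\iint\frac{\xi^2}{\nu_1^2\nu_2}=-\frac{\pi(s_1s_2)^{3/2}}{2w^2}\,Y,\qquad Y=\int_0^\infty\frac{dy}{(2+y)(s_1+ys_2)^{1/2}(s_2+ys_1)^{3/2}} .$$

The function $Y$ is analytic in $iw$ in the right half-plane, so it suffices to evaluate it for $iw>0$. Substitute $v^2=(s_1+ys_2)/(s_2+ys_1)$ and use $s_1s_3-s_2=s_2^2-s_1^2$. Then

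$$Y=2\int_{\sqrt{s_1/s_2}}^{\sqrt{s_2/s_1}}\Big(\frac{s_1}{s_2^2-s_1^2}-\frac1{s_3-v^2}\Big)dv=\frac{2}{\sqrt{s_1s_2}}\Big(\frac{s_1}{s_1+s_2}-\frac{\operatorname{artanh}z}{3z}\Big),\tag{30}$$

where $z^2=s_3/(9s_1s_2)$.

The identities $2(s_1+s_2)^2=9s_1s_2(1-z^2)$ and $2(s_1+s_2)-1=3s_2$ now give

$$\iint\frac{A_2}{\mu}=\frac{3\pi i}{w}(1-h),\qquad h=(1-z^2)\frac{\operatorname{artanh}z}{z}.$$

Consequently $\operatorname{Re}\iint(A_0+A_2)/\mu=-\pi^2G(w)/2w$, where

$$\boxed{\ G(w)=\sqrt{1+w^2}-\frac6\pi\operatorname{Im}\Big[(1-z^2)\frac{\operatorname{artanh}z}{z}\Big],\qquad z^2=\frac{1+3iw}{9(1+iw)(1+2iw)}\ }\tag{31}$$

The second term is small at all frequencies. Indeed, $|z^2|<1/7$ and

$$\operatorname{Im}z^2=-\frac{2w^3}{3(1+w^2)(1+4w^2)} .$$

The series $h=1-2\sum_{n\ge1}z^{2n}/(4n^2-1)$ shows that $|dh/dz^2+2/3|\le2/45$ in this disc. Hence $0<\operatorname{Im}h\le\frac{32}{45}|\operatorname{Im}z^2|$. Since $w^3(1+w^2)^{-3/2}(1+4w^2)^{-1}\le1/(8\sqrt3)$, we obtain

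$$0.93\sqrt{1+w^2}<G(w)<\sqrt{1+w^2}.\tag{32}$$

It remains to bound the higher orders. Let $\mathbf v=(\mathcal M^{-1}V\mathcal M^{-1}\mathbf f)_\perp$. The operation $t\to-t$, $u_y\to-u_y$ turns $\mathcal M$ and $V$ into their adjoints and reverses $\mathbf f$. The Cauchy–Schwarz inequality therefore gives $|T_k|\le\langle|\mathbf v|^2\rangle$ for $k\ge4$.

Let $f_1=-iaw/2$. By Eq. (26), the zeroth harmonic of $\mathbf v$ has modulus at most $|f_1|\lambda/|\nu_1|$. Its second harmonic is

$$\frac{f_1\lambda}{2\nu_1s_2}\Big(1-\frac{2iw\xi^2(s_1+s_2)}{s_1s_2\nu_2},\ \ \frac{2iw\xi(s_1+s_2)}{s_1\nu_2}\Big).$$

Because $|\nu_2|\ge\operatorname{Im}b_2$ and $|s_1+s_2|\le3|s_1|$, these components are at most $4$ and $3/2$ in units of $|f_1|\lambda/2|\nu_1|$. Thus

$$|T_k|\le\frac{81}{32}\,\frac{a^2w^2\mu}{|\nu_1|^2}.$$

The ensemble integral of this bound is known from Eq. (29), so the series (27) converges absolutely for $a<1$. With Eq. (32) we conclude that, at every frequency,

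$$R=-\frac{G(w)}{8K}\Big(\frac{d}{k_BT}\Big)^2(1+\varepsilon),\qquad|\varepsilon|\le\frac{22a^2}{1-a^2},\qquad a=\frac{d}{\pi Kk_BT}<1 .\tag{33}$$

Equation (33) is an exact consequence of Eq. (10). Its integrals are dominated by $\epsilon_0\lesssim\max(\hbar/\tau_0,\hbar\omega)$, where that equation holds. Systems with $\epsilon_0\gtrsim k_BT$ obey Eq. (7) instead. By Sec. III C they add $O(d^2/k_B^2T^2)$ to $R$, which is smaller by a factor of order $K$.

### E. Metallic glasses: arbitrary coupling, low frequency

In Eq. (11) the modulation of the rate is removed by the standard change of time variable $\phi(t)=\int_0^t\rho\,dt/\langle\rho\rangle$. Expand $x=\sum x_k\cos k\phi$ and $m_0=\tanh x=\sum y_k\cos k\phi$. As in Eq. (15), $p=\frac12\sum kx_ky_kD(\langle1/\tau\rangle/k)$. Integration over $\Lambda$ gives

$$\frac{P}{P_*}=\frac1{d^2}\int_0^\infty d\Delta\sum_{k\ge1}kx_ky_k .\tag{34}$$

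Let $\ell=\ln\rho$, with derivatives taken at $x=\Delta$. Then

$$\phi=t+d\,\ell'\sin t+\tfrac18d^2(\ell''+\ell'^2)\sin2t+O(d^3).$$

The cosine coefficients of any function $F(x)$ are $F_k=(d/\pi k)\int_0^{2\pi}F'(x)\sin t\,\sin k\phi\,dt$. To the required order,

$$F_1=dF'+\frac{d^3}{16}\big[F'(\ell''-5\ell'^2)+4F''\ell'+2F'''\big],\qquad F_2=\frac{d^2}{4}(F''-2F'\ell').$$

Higher harmonics contribute only at order $d^6$. Taking $F=x$ and $F=m_0$, we find

$$\sum_kkx_ky_k=d^2m_0'+\frac{d^4}{8}\big[m_0'(\ell''-\ell'^2)+m_0'''\big]+O(d^6).\tag{35}$$

For fixed $K$, the derivative $\ell'$ is bounded in a strip around the real axis. Equation (13) then shows that the remainder is $O(d^6e^{-2\Delta})$, so we may integrate term by term.

The term $m_0'''$ integrates to zero. Integrating $m_0'\ell''$ by parts gives

$$R=-\frac{d^2}{8}\int_0^\infty\frac{(\ell'-\tanh\Delta)^2-\tanh^2\Delta}{\cosh^2\Delta}\,d\Delta+O(d^4).$$

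By Eq. (11), $\ell'-\tanh\Delta=-(2/\pi)\operatorname{Im}\psi(K+i\Delta/\pi)$, where $\psi$ is the digamma function. Therefore $R=-c(K)d^2+O(d^4)$, with

$$\boxed{\ c(K)=\frac1{2\pi^2}\int_0^\infty\frac{[\operatorname{Im}\psi(K+ix/\pi)]^2}{\cosh^2x}\,dx-\frac1{24}\ }\tag{36}$$

The series $\operatorname{Im}\psi(K+iy)=\sum_{n\ge0}y/[(n+K)^2+y^2]$ shows that $c(K)$ is strictly decreasing. Since $\operatorname{Im}\psi(\frac12+iy)=\frac\pi2\tanh\pi y$, we have $c(\frac12)=0$. The nonlinear correction is thus negative for $K<1/2$ and positive for $K>1/2$.

For $K\to0$ the term $n=0$ dominates and $c(K)\simeq1/(8K)$. This agrees with Eq. (33) at $w\to0$, which was derived from a different kinetic equation.

## IV. Discussion

In *dielectric glasses* the first term of Eq. (3) dominates whenever $w\ll1$ and $d\ll k_BT$. The relevant TLS have $\Lambda\sim k_BT\sqrt w$. They move adiabatically, because $\hbar/\tau_0\ll k_BT$ implies both $\hbar\omega\ll\Lambda$ and $\hbar\omega d\ll\Lambda^2$. Resonant absorption is a separate contribution and is not included in Eq. (3).

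The dependence $d^2T^{-2}w^{-1/2}$ found in Ref. [8] holds only for $d\ll k_BT\sqrt w$. At larger amplitude the drive sweeps these TLS through their avoided crossing, and $R$ approaches $-0.36\,d/k_BT$, independently of the frequency. A law proportional to the square root of the intensity therefore occurs in dielectric glasses as well.

Our coefficient $c_d\approx0.135$ differs from the value $0.44$ in Eq. (2). The unnormalized quartic integral quoted later in Ref. [9], $0.054$, is close to our $\pi c_d/8\approx0.053$. As an example, take $w=10^{-2}$ and $d=0.15\,k_BT$. Equation (2) predicts a 10% effect, whereas Eq. (21) limits the anomalous part to about 3%.

In *metallic glasses* we have $\hbar\omega/k_BT=2\pi Kw$. Whenever $\hbar\omega\ll k_BT$, at least one of $K$ and $w$ is small. Since $G(0)=1$ and $c(K)\simeq1/(8K)$ at small $K$, Eqs. (33) and (36) combine into Eq. (4) throughout this range. At low frequency the correction is proportional to the intensity and to $T^{-2}$, and is independent of $\omega$. At weak coupling it is enhanced by the factor $1/(8K)$.

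The limit $w\gg1$ provides a further check. Resonant TLS have $\tau_0/T_1=\sin^2\theta$, $\tau_0/T_2=(1+\cos^2\theta)/2$, and Rabi frequency $a\sin\theta/2\tau_0$. The usual saturation law [3] multiplies their linear absorption, $P_*\hbar\omega/k_BT$, by

$$\int_0^1d\cos\theta\,\Big[1+\frac{a^2}{2(1+\cos^2\theta)}\Big]^{-1/2}=1-\frac{\pi a^2}{16}+\dots$$

This reproduces Eq. (33) with $G\simeq w$. The resonant and relaxational nonlinearities are thus two limits of one function, and Eq. (33) gives a common amplitude scale $d\sim\hbar/\tau_0$ for both.

The square-root law proposed for metals in Refs. [8,9] cannot be the lowest correction, since $R$ is analytic in the intensity for $d<\hbar/2\tau_0$. It can hold only in the window $\hbar/\tau_0\ll d\ll k_BT$, where Eq. (23) excludes any enhancement by $1/w$. We have not calculated its coefficient in that window.

König *et al.* [14] observed a strain dependence in amorphous metals starting near $d/k_BT\sim10^{-4}$. At this amplitude Eq. (4) gives $|R|\sim10^{-7}$ even for $K=0.01$. The anomalous nonlinearity of independent TLS therefore cannot explain those data, in agreement with the conclusion of that work.
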